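\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=3cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\AGL}{AGL}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\newcommand{\F}{\mathbf F}
\newcommand{\E}{\mathbf E}
\newcommand{\C}{\mathbf C}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Ft}{\widetilde{\mathbf F}}
\numberwithin{equation}{section}
\title{Gluck's Bound for Nonsolvable Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\subjclass[2020]{Primary 20C15; Secondary 20B15, 20C33, 20D25}
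\keywords{Gluck's conjecture, largest character degree, linear groups, set stabilisers, Gelfand--Graev characters}

\begin{abstract}
Let $b(G)$ be the largest irreducible character degree of a finite group $G$, and let $\Ft(G)/\Phi(G)$ be the socle of $G/\Phi(G)$. We prove that there is an absolute constant $c$ such that $|G:\Ft(G)|\le b(G)^2$ whenever $G$ induces a solvable group on $O_p(G)$ for each prime $p<c$. Arbitrary composition factors are allowed, and the exponent $2$ is best possible. The solvable case is Gluck's conjecture, recently proved by Zhang. We also prove that every finite permutation group has a subset whose orbit is at least as long as the class number of its stabiliser.
\end{abstract}
\maketitle

\section{Introduction}

Gluck~\cite{Glu85} conjectured that the Fitting subgroup of a finite solvable group $G$ has index at most $b(G)^2$, where $b(G)=\max\{\chi(1):\chi\in\Irr(G)\}$. Zhang~\cite{Zha26} has now proved this. The inequality fails for every nonabelian simple group, so an extension to all finite groups needs a larger subgroup than $\F(G)$. Define $\Ft(G)$ by
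$$\Ft(G)/\Phi(G)=\F^*(G/\Phi(G)).$$
The right-hand side is the socle of $G/\Phi(G)$, and $\Ft(G)=\F(G)$ when $G$ is solvable. We propose that no other change is needed.

\begin{conjecture}\label{conj}
Every finite group $G$ satisfies $|G:\Ft(G)|\le b(G)^2$.
\end{conjecture}

We prove this subject to a condition at finitely many primes. Write $k(X)$ for the number of conjugacy classes of a group $X$.

\begin{theorem}\label{thm:main}
There is an absolute constant $c$ with the following property. If $G$ is a finite group and $G/\C_G(O_p(G))$ is solvable for every prime $p<c$, then
$$|G:\Ft(G)|\le b(G)^2 .$$
More precisely, if $S_1,\dots,S_t$ are the nonabelian simple direct factors of $\Ft(G)/\Phi(G)$, then
\begin{equation}\label{eq:main}
|G:\F(G)|\le b(G)^2\prod_{i=1}^t 2\,|\Out(S_i)|\,k(S_i).
\end{equation}
\end{theorem}

Under this hypothesis, Gluck's inequality therefore holds in its original form whenever $G/\Phi(G)$ has abelian socle. The exponent cannot be lowered. Indeed, fix a prime $p\ge c$ and let $G=C_p\wr\Sym(n)$, where $n\ge5$ and $p\nmid n$. Then $|G:\Ft(G)|=n!$, while $b(G)^2\le p^n\,n!=(n!)^{1+o(1)}$.

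The closest earlier work on nonsolvable groups is that of Cossey, Halasi, Mar\'oti and Nguyen~\cite{CHMN15}. They proved that $|G:\F(G)|\le b(G)^4$ for every finite group, and observed that the groups $\SL(2,2^f)$ rule out any exponent below $3$. They obtained the exponent $2$ when $G$ is $p$-solvable for every prime $p$ dividing $|\Ft(G)/\Phi(G)|$ and this order is divisible by neither $64$ nor $81$.

Their proof of the last result finds an orbit of length at least $|H|^{1/2}$ for a linear group $H\le\GL(V)$. Another sufficient condition is $k(V\rtimes H)\le|V|$, which is the subject of the noncoprime $k(GV)$ problem~\cite{GuM13,GT05}. In every characteristic, both conditions fail for $\GL(n,q)$ on its natural module when $n\ge3$. Zhang's proof finds, for solvable $H$, a vector $v$ whose orbit is at least as large as every nilpotent subgroup of $H_v$. This also fails for $\GL(n,q)$ when $n\ge4$. The following theorem covers these groups, and it implies Theorem~\ref{thm:main}. Here $\E(H)$ is the product of the components of $H$.

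\begin{theorem}\label{thm:module}
There is an absolute constant $c$ with the following property. Let $V$ be a finite faithful completely reducible module for a finite group $H$. Suppose that, for every prime $p<c$,
\begin{enumerate}
\item $\C_H(\E(H))$ induces a solvable group on $O_p(V)$, and
\item every component of $H$ acting nontrivially on $O_p(V)$ has order at least $c$.
\end{enumerate}
Then some $v\in V$ satisfies $|H:H_v|\,b(H_v)\ge|H|^{1/2}$.
\end{theorem}

In particular, the theorem applies in every characteristic to almost quasisimple groups with a sufficiently large component. One ingredient is a counterpart, for arbitrary permutation groups, of Zhang's theorem on abundant subsets~\cite[Theorem~1.5]{Zha26}. It has no exceptions.

\begin{theorem}\label{thm:perm}
Let $P$ be any permutation group on a finite set $\Omega$. Then some $\Delta\subseteq\Omega$ satisfies $|P:P_\Delta|\ge k(P_\Delta)$.
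\end{theorem}

We do not prove Conjecture~\ref{conj} in full. Nonsolvable actions in characteristic less than $c$ remain open, apart from those covered by Theorem~\ref{thm:module}, and we have not computed a value for $c$. The proofs use the classification of finite simple groups. The main theorems of~\cite{Zha26} are used only for the primes below $c$, but the coordinate chains and balanced pairs of Section~\ref{sec:chains} are also taken from that paper.

\medskip
\noindent{\it Notation and terminology.} Groups and modules are finite, and a module may have mixed characteristic. Logarithms are to base $2$. The stabiliser in $H$ of a vector or subset $x$ is $H_x$, and $x$ is \emph{regular} if $H_x=1$. Primitive linear groups are understood to be irreducible. For a quasisimple group $S$ we write $\bar S=S/\Z(S)$. We use the following facts.
\begin{enumerate}
\item[(F1)] A permutation group of degree $n\ge4$ has at most $5^{(n-1)/3}$ conjugacy classes~\cite{GM15}. Hence a permutation group of any degree $n$ has at most $2^n$.
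\item[(F2)] A nonabelian simple group $S$ satisfies $k(S)\le|S|^{1/2}$~\cite{GR06}. It is generated by two elements, so $|\Aut(S)|\le|S|^2$. The group $\Out(S)$ is solvable, and the orders listed in~\cite{ATLAS} give $2|\Out(S)|\le|S|^{1/2}$.
\end{enumerate}

\medskip
\noindent{\it Organisation of the paper.} In Section~\ref{sec:reduction} we introduce three abundance ratios and deduce Theorem~\ref{thm:main} from Theorem~\ref{thm:module}. Sections~\ref{sec:chains} and~\ref{sec:perm} lead to Theorem~\ref{thm:perm}. Sections~\ref{sec:primitive} and~\ref{sec:nocomp} treat linear groups without components, and Section~\ref{sec:quasi} treats the components. The two parts are combined in Section~\ref{sec:proof}.

\section{Reduction to completely reducible modules}\label{sec:reduction}

Clifford theory leads to projective representations of subgroups, so we need a version of $b(X)$ that allows for both. For a cocycle $\alpha\in Z^2(Y,\mathbb C^\times)$, let $b_\alpha(Y)$ be the largest dimension of a simple module for the twisted group algebra $\mathbb C_\alpha Y$. Set
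$$d(X)=\min_{Y\le X,\ \alpha}|X:Y|\,b_\alpha(Y),\qquad
\beta(X)=\frac{|X|}{b(X)^2},\qquad \gamma(X)=\frac{|X|}{d(X)^2}.$$

\begin{lemma}\label{lem:basic}
Let $Y\le X$ and $N\trianglelefteq X$. Then
\begin{enumerate}
\item $\mu(Y)\le|X:Y|\,\mu(X)$ for each $\mu\in\{\beta,\gamma,k\}$;
\item $\beta(X)\le\gamma(X)\le k(X)$;
\item $k(X)\le k(N)k(X/N)$, \ $\gamma(X)\le\gamma(N)\gamma(X/N)$ \ and \ $\beta(X)\le\beta(N)\gamma(X/N)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The assertions about $k$ in (1) and (3) are in~\cite{Gal70}. Frobenius reciprocity gives $b(X)\le|X:Y|b(Y)$, and the definition gives $d(X)\le|X:Y|d(Y)$. This proves (1).

Clearly $d(X)\le b(X)$. The algebra $\mathbb C_\alpha Y$ has at most $k(Y)\le|X:Y|k(X)$ simple modules, so $|X:Y|^2b_\alpha(Y)^2\ge|X|/k(X)$. This proves (2).

Let $\theta\in\Irr(N)$ have inertia group $T$. The degrees of the irreducible characters of $X$ over $\theta$ are $|X:T|\theta(1)$ times the dimensions of the simple modules for a twisted group algebra of $T/N$; see~\cite[Chapters~6 and~11]{Isa76}. One of these degrees is therefore at least $\theta(1)d(X/N)$. Taking $\theta(1)=b(N)$ gives the assertion about $\beta$ in (3).

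Given $Y$ and $\alpha$, apply the same observation in a finite central extension of $Y$ that realises $\alpha$. We obtain $b_\alpha(Y)\ge b_\alpha(Y\cap N)\,d(YN/N)$, and hence
$$|X:Y|\,b_\alpha(Y)\ge|N:Y\cap N|\,b_\alpha(Y\cap N)\cdot|X:YN|\,d(YN/N)\ge d(N)\,d(X/N).$$
This gives the assertion about $\gamma$.
\end{proof}

\begin{definition}
For $\mu\in\{\beta,\gamma,k\}$ and $Y\le X$, set $\rho_\mu(X,Y)=|X:Y|/\mu(Y)$. If $x$ is a vector or subset, write $\rho_\mu(X,x)=\rho_\mu(X,X_x)$, and call $x$ \emph{$\mu$-abundant} if $\rho_\mu(X,x)\ge1$.
\end{definition}

Since $\rho_\beta(X,Y)=(|X:Y|b(Y))^2/|X|$, Theorem~\ref{thm:module} asserts the existence of a $\beta$-abundant vector. Theorem~\ref{thm:perm} asserts the existence of a $k$-abundant subset. By Lemma~\ref{lem:basic}, we have $\rho_\beta\ge\rho_\gamma\ge\rho_k$ and
\begin{equation}\label{eq:mono}
\rho_\mu(X,Y)\ge\rho_\mu(X,Y_1)\ge 1/\mu(X)\qquad\text{whenever }Y\le Y_1\le X.
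\end{equation}
If $N\trianglelefteq X$ and $(\mu,\mu')$ is $(k,k)$, $(\gamma,\gamma)$ or $(\beta,\gamma)$, then also
\begin{equation}\label{eq:mult}
\rho_\mu(X,Y)\ge\rho_\mu(N,Y\cap N)\,\rho_{\mu'}(X/N,YN/N).
\end{equation}

\begin{lemma}\label{lem:out}
Let $X$ have components $S_1,\dots,S_t$, and let $N=\E(X)\C_X(\E(X))$. Then $\gamma(X/N)\le\prod_i2|\Out(\bar S_i)|$.
\end{lemma}

\begin{proof}
The group $X/N$ permutes the $t$ components, and the kernel embeds in $\prod_i\Out(\bar S_i)$. Apply Lemma~\ref{lem:basic} and (F1).
\end{proof}

\begin{lemma}\label{lem:reduction}
Theorem~\ref{thm:module} implies Theorem~\ref{thm:main}.
\end{lemma}

\begin{proof}
The hypothesis passes to $G/\Phi(G)$. Since $\F(G/\Phi(G))=\F(G)/\Phi(G)$ and $b(G/\Phi(G))\le b(G)$, we may assume that $\Phi(G)=1$. Then $\Ft(G)=F\times E$, where $F=\F(G)$ is abelian and $E=S_1\times\dots\times S_t$.

Let $C=\C_G(E)$. This normal subgroup has no components and has trivial Frattini subgroup, so $\C_C(F)=F$. By Gasch\"utz's theorems~\cite[III.4.4, III.4.5]{Hup67}, we have $C=F\rtimes H$, where $H$ acts faithfully and completely reducibly on $F$. The same holds for its action on $V=\Irr(F)$. For $p<c$ the group induced by $H$ on $O_p(V)$ is solvable, so Theorem~\ref{thm:module} provides a $\beta$-abundant $\lambda\in V$.

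The linear character $\lambda$ extends to its inertia group $F\rtimes H_\lambda$. Gallagher's theorem and the Clifford correspondence give $b(C)\ge|H:H_\lambda|b(H_\lambda)\ge|H|^{1/2}$. Thus $\beta(C)\le|F|$. By Lemmas~\ref{lem:basic} and~\ref{lem:out},
$$\beta(G)\le\beta(C)\,\beta(E)\,\gamma(G/CE)\le|F|\prod_{i=1}^t2|\Out(S_i)|\,k(S_i).$$
This is~\eqref{eq:main}. By (F2), the product is at most $|E|$.
\end{proof}

\section{Coordinate chains and balanced pairs}\label{sec:chains}

Let $I=\{1,\dots,m\}$. Suppose that $H$ acts faithfully either on a set partitioned into parts $D_i$, or on a module $\bigoplus_{i\in I}W_i$, and that it permutes the parts or summands. A subset or vector $x$ is then given by its coordinates $x_i\subseteq D_i$ or $x_i\in W_i$.

Let $B_0$ be the kernel of the action on $I$, and let $P=H/B_0$ be the \emph{top group}. We do not assume that $P$ is transitive. Let $B_i$ consist of the elements of $B_0$ that act trivially on the first $i$ parts or summands. Then $L_i=B_{i-1}/B_i$ acts faithfully on the $i$th. Since $B_{i-1}\trianglelefteq B_0\trianglelefteq H$, the group $L_i$ is subnormal in the \emph{local group} $J_i$ induced there by the stabiliser of $i$.

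The next lemma adapts~\cite[Theorem~3.1 and Lemma~8.3]{Zha26} to our ratios.

\begin{lemma}\label{lem:chain}
Let $\mu\in\{\gamma,k\}$, and suppose that $P$ has a $k$-abundant subset of $I$. Suppose that in each coordinate $i$ there are $a_i$ and $b_i$ with $\rho_\mu(L_i,a_i)\rho_\mu(L_i,b_i)\ge1$, and that no element of $H$ maps any $a_i$ to any $b_j$. Then $H$ has a $\mu$-abundant subset or vector.
\end{lemma}

\begin{proof}
Let $\Gamma\subseteq I$ be $k$-abundant. Define $x$ by $x_i=a_i$ for $i\in\Gamma$ and $x_i=b_i$ otherwise. Define $y$ by making the opposite choice in every coordinate. The image of $H_x$ in $P$ lies in $P_\Gamma$, and the image of $H_x\cap B_{i-1}$ in $L_i$ fixes $x_i$. Applying~\eqref{eq:mult} along the series $H\ge B_0\ge\dots\ge B_m=1$, and then~\eqref{eq:mono}, gives
$$\rho_\mu(H,x)\ge\rho_\mu(P,\Gamma)\prod_{i\in I}\rho_\mu(L_i,x_i).$$
The same holds for $y$. Multiplying the two inequalities gives $\rho_\mu(H,x)\rho_\mu(H,y)\ge1$.
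\end{proof}

\section{Abundant subsets of arbitrary permutation groups}\label{sec:perm}

A partition is \emph{distinguishing} for a permutation group if only the identity stabilises all its parts. We use the following result of Seress~\cite{Ser97} and Dolfi~\cite{Dol00}, as recorded in~\cite[Theorem~1, Tables~1 and~2]{DHM19}. A primitive group of degree $n$ that does not contain $\Alt(n)$ has a distinguishing partition with at most three parts, with five exceptions. These are $\mathrm{PGL}(2,5)$, $\mathrm{PSL}(3,2)$, $\AGL(3,2)$, $M_{11}$ and $M_{12}$, in degrees $6$, $7$, $8$, $11$ and $12$ respectively. For each of them four parts suffice.

\begin{lemma}\label{lem:permlocal}
Let $J$ be a primitive permutation group of degree $n\ge2$. There are distinct integers $a$ and $b$ such that, for every subnormal subgroup $L$ of $J$, some subsets $\Delta_1$ and $\Delta_2$ of sizes $a$ and $b$ satisfy $\rho_k(L,\Delta_1)\rho_k(L,\Delta_2)\ge1$.
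\end{lemma}

\begin{proof}
Since $k(X)\le|X|$, it suffices to have
\begin{equation}\label{eq:orbits}
|L:L_{\Delta_1}|\,|L:L_{\Delta_2}|\ge|L|.
\end{equation}

Suppose that $J$ has a distinguishing partition $X_1,\dots,X_4$ whose parts may be empty and do not all have the same size. We may assume that $|X_2|\ne|X_3|$. The subsets $X_1\cup X_2$ and $X_1\cup X_3$ have different sizes, and their stabilisers intersect trivially. Hence~\eqref{eq:orbits} holds for every $L\le J$. By the result quoted above, the only groups not covered by this argument are among $\Sym(4)$, $\AGL(3,2)$, $M_{12}$, and $\Alt(n)$ and $\Sym(n)$ with $n\ge5$.

For $\Sym(4)$ take $(a,b)=(1,2)$. If $L\ge\Alt(4)$, then the left side of~\eqref{eq:orbits} is $24$. Otherwise $L$ lies in the normal four-group, and a singleton is regular.

For $\AGL(3,2)$ take a subset of size $3$ and its complement. If $L=J$, then~\eqref{eq:orbits} reads $56^2\ge1344$. Otherwise $L$ consists of translations, and both subsets are regular. For $M_{12}$ take a subset of size $5$ and its complement, and note that $792^2\ge95040$.

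Finally, let $J\ge\Alt(n)$ with $n\ge5$. Take a subset $\Delta$ of size $a=\lfloor(n-1)/2\rfloor$ and its complement. If $L\ne1$, then $L\ge\Alt(n)$, and (F1) gives
$$\rho_k(L,\Delta)\ge\binom na\,5^{-(n-1)/3}.$$
The right side exceeds $1$ for $n=5$ and $n=6$. Replacing $n$ by $n+2$ multiplies the binomial coefficient by at least $4(n+1)/(n+2)>5^{2/3}$. So it exceeds $1$ for all $n\ge5$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:perm}]
We use induction on $|\Omega|$, and may assume that $|\Omega|\ge2$. Suppose that $P$ is intransitive, and let $N$ be the kernel of its action on an orbit $\Omega_1$. Choose $k$-abundant subsets of $\Omega_1$ for $P/N$ and of $\Omega\setminus\Omega_1$ for $N$. Their union is $k$-abundant by~\eqref{eq:mono} and~\eqref{eq:mult}.

If $P$ is transitive, take a block system whose blocks are minimal subject to having more than one point. We allow the single block $\Omega$. The local groups are primitive and permutation isomorphic, and the top group has a $k$-abundant subset by induction. Lemma~\ref{lem:permlocal} supplies subsets of two fixed distinct sizes in each block, so Lemma~\ref{lem:chain} applies.
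\end{proof}

\section{Primitive linear groups}\label{sec:primitive}

Throughout this section, $J\le\GL(W)$ is primitive on an $\mathbb F_p$-space $W$, and $\sigma=\log|W|\ge2$. Every normal subgroup of $J$ acts homogeneously. Let $Z$ be a maximal abelian normal subgroup. It spans a field $\mathbb F_q$ of endomorphisms of $W$. Set
$$n=\dim_{\mathbb F_q}W,\qquad A=\C_J(Z),\qquad F=\F(A).$$
Then $J\le\Gamma\mathrm L(n,q)$ and $A=J\cap\GL(n,q)$. The group $J/A$ is cyclic, and both $|J:A|$ and $n$ are at most $\sigma$. Dimensions are taken over $\mathbb F_q$.

\begin{lemma}\label{lem:structure}
The following hold.
\begin{enumerate}
\item $\C_A(\F^*(A))=Z$.
\item The fixed space of a nonidentity element of $F$ has dimension at most $n/2$.
\item $J$ has at most $\log n$ components, and none of them fixes a nonzero vector.
\item The groups induced by $A$ on $F$ and on the set of components have orders at most $2^{6\log^2\sigma}$ and $2^{\log^2\sigma}$ respectively.
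\end{enumerate}
\end{lemma}

\begin{proof}
By the maximality of $Z$, every characteristic abelian subgroup of $A$ lies in $Z$. This gives (1) and $\Z(F)=Z$. It also shows that $F$ has class at most two, since otherwise the penultimate nontrivial term of its lower central series would be abelian and noncentral. Thus each $y\in F\setminus Z$ is conjugate to $yz$ for some scalar $z\ne1$, and (2) follows.

The group $\E(J)$ acts homogeneously, so all its absolutely irreducible constituents are faithful. Each is a tensor product of nontrivial irreducible modules, one for each component. This gives (3) and the second bound in (4).

Representatives of distinct cosets of $Z$ in $F$ are eigenvectors for the conjugation action of $F$ on $\mathrm{End}_{\mathbb F_q}(W)$, with distinct characters. Hence $|F:Z|\le n^2$. The group induced by $A$ on $F$ therefore has order at most
$$|\mathrm{Hom}(F/Z,Z)|\,|\Aut(F/Z)|\le n^{2+4\log n}\le 2^{6\log^2\sigma}.\qedhere$$
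\end{proof}

\subsection{Regular vectors}
We count fixed vectors in the usual way; compare~\cite{GuM13,HLS92}. Two elementary observations will be used here and in Section~\ref{sec:quasi}.
\begin{enumerate}
\item[(O1)] If a linear map $g$ has an eigenspace of codimension $e$, then the fixed space of any commutator $[g,x]$ of linear maps has codimension at most $2e$.
\item[(O2)] A quasisimple group $S$ is generated by at most $\log|\bar S|$ conjugates of any noncentral element $y$. So if $S$ acts on a space of dimension $n$ without nonzero fixed vectors, then the fixed space of $y$ has codimension at least $n/\log|\bar S|$.
\end{enumerate}

\begin{lemma}\label{lem:regular}
Suppose that $n\ge2$ and that $\sigma$ is sufficiently large. Let $L$ be a subnormal subgroup of $J$ with no regular vector. Then $L$ has a component $S$ with $\log|\bar S|>\sigma^{1/3}$.
\end{lemma}

\begin{proof}
Let $\lambda$ be the largest value of $\log|\bar S|$ over the components $S$ of $L$, with $\lambda=1$ if there are none. We claim that, for each $g\in L\setminus Z$, at most $2n|W|^{1-1/(4\lambda)}$ vectors are fixed by some element of $gZ$.

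Suppose first that $g\in A$. If $g$ does not centralise $F$, then (O1) and Lemma~\ref{lem:structure}(2) show that all its eigenspaces have codimension at least $n/4$. Otherwise $g$ fails to centralise some component of $J$. That component lies in $L$, because a component not contained in a subnormal subgroup centralises it. Some commutator $[g,x]$ is then a noncentral element of $\E(L)$, and some $[[g,x],x']$ is a noncentral element of a single component of $L$. By (O1) and (O2), the eigenspaces of $g$ have codimension at least $n/(4\lambda)$. There are at most $n$ of them, so the claim holds.

Now suppose that $g$ induces a field automorphism of order $m\ge2$. For $z\in Z$, the vectors fixed by $zg$ form a space of dimension at most $n$ over the field of order $q^{1/m}$. If this space is nonzero, then the norm of $z$ to that field is the inverse of an eigenvalue of the linear map $g^m$. This leaves at most $n(q-1)/(q^{1/m}-1)\le2nq^{1-1/m}$ choices for $z$. The number of vectors in question is thus at most $2nq^{1+(n-1)/m}\le2nq^{3n/4}$. The claim is proved.

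The kernel of the action of $L\cap A$ on $F\,\E(L)$ is $L\cap Z$. By Lemma~\ref{lem:structure} and (F2),
$$\log\bigl(2n\,|L:L\cap Z|\bigr)\le1+2\log\sigma+7\log^2\sigma+2\lambda\log\sigma\le12\lambda\log^2\sigma .$$
Nonidentity scalars fix no nonzero vector. As $L$ has no regular vector, the claim forces $\sigma/(4\lambda)\le12\lambda\log^2\sigma$. For large $\sigma$ this gives $\lambda>\sigma^{1/3}$.
\end{proof}

\subsection{The semilinear case}
When $n=1$ there need not be a regular vector, however large $q$ is. In this case the characters of $L$ compensate for the stabiliser.

\begin{lemma}\label{lem:semilinear}
If $q$ is sufficiently large and $L\le\Gamma\mathrm L(1,q)$, then some nonzero $v\in\mathbb F_q$ satisfies $|L_v|\le d(L)$.
\end{lemma}

\begin{proof}
Let $T=L\cap\mathbb F_q^\times$ and $C=\C_L(T)$. We show that $C$ has a nonzero regular vector $v$ and that $d(L)\ge|L:C|$. Since $L_v$ then embeds in $L/C$, this proves the lemma.

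Let $m=|C:T|$. If $m=1$, every nonzero vector is regular for $C$. Otherwise $T$ lies in the subfield of order $q^{1/m}$. For each prime $\ell\mid m$, fix a generator of the subgroup of order $\ell$ in $C/T$. A nontrivial stabiliser of a nonzero vector contains a preimage of one of these generators. The number of nonzero vectors that are not regular for $C$ is therefore at most
$$(q^{1/m}-1)\sum_{\ell\mid m}(q^{1/\ell}-1).$$
This is less than $q-1$ if $m=2$. If $m\ge3$, it is at most $q^{5/6}\log q$, which is less than $q-1$ for large $q$. Hence $v$ exists.

Next, any affine permutation $x\mapsto ax+b$ of $\mathbb Z/s\mathbb Z$ has a cycle whose length is divisible by the multiplicative order of $a$. By the Chinese remainder theorem, it suffices to see this when $s$ is a power of a prime $\ell$. If $a\not\equiv1\pmod\ell$, the permutation has a fixed point and is conjugate to $x\mapsto ax$. Otherwise its order is a power of $\ell$, and so equals the length of its longest cycle.

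Let $Y\le L$, let $\alpha$ be a cocycle of $Y$, and put $T_1=T\cap Y$. As $T_1$ is cyclic, the simple $\mathbb C_\alpha T_1$-modules have dimension one and are permuted regularly by the cyclic group $\Irr(T_1)$. The cyclic group $Y/T_1$ acts on them by affine permutations. The previous paragraph and Clifford's theorem give $b_\alpha(Y)\ge|Y:\C_Y(T_1)|$. Hence
$$|L:Y|\,b_\alpha(Y)\ge|L:\C_Y(T_1)|\ge|L:\C_L(T_1)|\,|T:T_1|\ge|L:C|.$$
The last step holds because at most $|T:T_1|$ automorphisms of the cyclic group $T$ are trivial on $T_1$. Thus $d(L)\ge|L:C|$.
\end{proof}

\begin{theorem}\label{thm:alternatives}
Suppose that $\sigma$ is sufficiently large, and let $L$ be subnormal in $J$. Then either some nonzero $v\in W$ satisfies $\rho_\gamma(L,v)\rho_\gamma(L,0)\ge1$, or $L$ has a component $S$ with $\log|\bar S|>\sigma^{1/3}$.
\end{theorem}

\begin{proof}
We have $\rho_\gamma(L,v)\rho_\gamma(L,0)=\bigl(d(L_v)d(L)/|L_v|\bigr)^2$. This is at least $1$ whenever $|L_v|\le d(L)$, and in particular when $v$ is regular. Apply Lemmas~\ref{lem:regular} and~\ref{lem:semilinear}.
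\end{proof}

\section{Linear groups without components}\label{sec:nocomp}

A local group may have components even when the whole group has none. We exclude the second alternative of Theorem~\ref{thm:alternatives} by choosing the order of the coordinates.

\begin{theorem}\label{thm:nocomp}
Let $V$ be a faithful completely reducible module for a group $H$ with $\E(H)=1$. If every prime divisor of $|V|$ exceeds a suitable absolute constant, then $V$ contains a $\gamma$-abundant vector.
\end{theorem}

\begin{proof}
Split $V$ into irreducible summands, and choose an unrefinable system of imprimitivity in each. This gives $V=W_1\oplus\dots\oplus W_m$, where $H$ permutes the $W_i$ and every local group $J_i$ is primitive. Put $\sigma_i=\log|W_i|$, and number the summands so that
$$\sigma_1\ge\sigma_2\ge\dots\ge\sigma_m .$$
All the $\sigma_i$ are large. We may therefore assume that Theorem~\ref{thm:alternatives} applies in each coordinate and that $\sigma_i^{1/3}>6\log^2\sigma_i$. Use the notation of Section~\ref{sec:chains}.

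Suppose that every $L_i$ satisfies the first alternative of Theorem~\ref{thm:alternatives}, with a nonzero vector $a_i$. Put $b_i=0$. Theorem~\ref{thm:perm} and Lemma~\ref{lem:chain} then give the result.

Otherwise some $L_i$ has a component $S$ with $\log|\bar S|>6\log^2\sigma_i$. Choose a subnormal subgroup $K$ of $B_{i-1}$ that is minimal subject to mapping onto $S$. Then $K$ is perfect, and every proper normal subgroup of $K$ maps into $\Z(S)$. So $K$ has a unique maximal normal subgroup $K_0$, and $K/K_0\cong\bar S$. In particular, every nontrivial quotient of $K$ has order at least $|\bar S|$.

Let $K^{(j)}$ be the group induced by $K$ on $W_j$. It is trivial for $j<i$. Suppose that $j\ge i$, and define $Z$, $A$ and $F$ for $J_j$ as in Section~\ref{sec:primitive}. The perfect subnormal subgroup $K^{(j)}$ lies in $A$. Since $\sigma_j\le\sigma_i$, Lemma~\ref{lem:structure}(4) shows that $K^{(j)}$ centralises $F$ and normalises every component of $J_j$. By (F2), it induces inner automorphisms on each component. Lemma~\ref{lem:structure}(1) now gives $K^{(j)}\le\E(J_j)Z$. Being perfect and subnormal, $K^{(j)}$ is a product of components. It has at most one maximal normal subgroup, so it is trivial or quasisimple.

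Thus the image of $K_0$ is central in $K^{(j)}$ for every $j$. As $V$ is faithful, $K_0\le\Z(K)$. So $K$ is a component of $H$, a contradiction.
\end{proof}

\begin{corollary}\label{cor:nocomp}
For sufficiently large $c$, Theorem~\ref{thm:module} holds when $\E(H)=1$.
\end{corollary}

\begin{proof}
Write $V=V_1\oplus V_2$, where $V_1$ is the sum of the $O_p(V)$ with $p<c$ and $V_2$ is the sum of the others. By hypothesis, $H/\C_H(V_1)$ is solvable. The normal subgroup $R=\C_H(V_2)$ acts faithfully and completely reducibly on $V_1$, so it is solvable.

By~\cite[Theorem~1.4]{Zha26}, there is $v_1\in V_1$ such that $|R:R_{v_1}|$ is at least the order of every nilpotent subgroup of $R_{v_1}$. By~\cite[Theorem~1.2]{Zha26}, every solvable group $X$ satisfies $\beta(X)\le|\F(X)|$. Hence $v_1$ is $\beta$-abundant for $R$.

The group $\C_H(V_1)$ has no components, and it embeds in $H/R$ as a normal subgroup with solvable quotient. So $H/R$ has no components. By Theorem~\ref{thm:nocomp}, it has a $\gamma$-abundant vector $v_2\in V_2$. Then $v_1+v_2$ is $\beta$-abundant for $H$, by~\eqref{eq:mono} and~\eqref{eq:mult}.
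\end{proof}

\section{Quasisimple groups}\label{sec:quasi}

In view of Lemma~\ref{lem:out}, each component $S$ must contribute a factor of at least $2|\Out(\bar S)|$ to the abundance ratio. For a group of Lie type, $r$ denotes the rank of the ambient algebraic group and $q$ the usual parameter, which is irrational for the Suzuki and Ree groups.

\subsection{Defining characteristic}
Part (2) of the next lemma is a form of the double coset argument used to study Gelfand--Graev characters~\cite[\S8.1]{Car85}. For general linear groups, it underlies the classical irreducibility of the Gelfand--Graev character of the mirabolic subgroup.

\begin{lemma}\label{lem:defining}
Let $S$ be quasisimple, with $\bar S$ of Lie type in characteristic $p$ and $p\nmid|\Z(S)|$. Suppose that $|S|$ is sufficiently large, and let $U$ be a Sylow $p$-subgroup of $S$.
\begin{enumerate}
\item In a nontrivial absolutely irreducible $S$-module of characteristic $p$, the fixed space of $U$ is a line whose stabiliser is a proper parabolic subgroup.
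\item There is a linear character $\psi$ of $U$ with the following property. If $g\notin U\Z(S)$ lies in a proper parabolic subgroup containing $U$, then $\psi$ and $\psi^g$ differ on $U\cap U^g$.
\item $|\bar S|/|U|^2\ge2|\Out(\bar S)|$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The fixed space is a line by~\cite{Cur70}. Its stabiliser contains the Borel subgroup $\mathbf N_S(U)$, and it is proper because the module is nontrivial and irreducible.

(2) Take $\psi$ to be nondegenerate in the sense of~\cite[\S8.1]{Car85}. Thus $\psi$ is trivial on the nonsimple root subgroups of the $BN$-pair. On each simple root subgroup it is a nontrivial additive character of a quotient that is a finite field. The torus acts on these fields by multiplication by the values of the simple roots. So an element of the torus that fixes $\psi$ is central.

The required property depends only on $UgU$, and it is unchanged on inverting $g$. By the Bruhat decomposition, we may assume that $g$ represents an element $w\ne1$ of a proper standard parabolic subgroup of the Weyl group. Let $\Sigma$ be the set of simple roots whose reflections occur in a reduced expression for $w$. The Coxeter diagram is connected, so some simple root $\alpha\notin\Sigma$ is adjacent to a member of $\Sigma$.

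The vector $-\alpha$ is dominant for the reflection group generated by $\Sigma$. Its stabiliser in that group is therefore generated by the simple reflections that fix it, and hence $w\alpha\ne\alpha$. The coefficient of $\alpha$ in $w\alpha$ is $1$, so $w\alpha$ is positive and not simple. Thus $g$ or $g^{-1}$ conjugates $U_\alpha$, on which $\psi$ is nontrivial, to $U_{w\alpha}\le U$, on which $\psi$ is trivial.

(3) The order formulae in~\cite{ATLAS} give $|\bar S|/|U|^2\ge\varepsilon q^r/(r+1)$, for an absolute constant $\varepsilon>0$, and $|\Out(\bar S)|\le12(r+1)\log q$. The assertion follows because $q^r\to\infty$ as $|S|\to\infty$.
\end{proof}

\subsection{The remaining cases}

\begin{lemma}\label{lem:cross}
Let $S$ be quasisimple, and let $M$ be a nontrivial absolutely irreducible $S$-module over a finite field of characteristic $p$. Suppose that $\bar S$ is not of Lie type in characteristic $p$, and that $\max\{p,|S|\}$ is sufficiently large. Then $M$ contains a line whose stabiliser $Y$ in $\bar S$ satisfies $\rho_k(\bar S,Y)\ge2|\Out(\bar S)|$.
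\end{lemma}

\begin{proof}
Let $n=\dim M$ and $\lambda=\log|\bar S|$. By (O1) and (O2), every eigenspace of a noncentral element has codimension at least $n/(2\lambda)$. So there is a line with $Y=1$ provided that
\begin{equation}\label{eq:line}
n\,|\bar S|<p^{\lceil n/(2\lambda)\rceil}.
\end{equation}
Such a line has the required property, by (F2). If $n\ge8\lambda^2$, then~\eqref{eq:line} holds, since
$$2^{n/(2\lambda)}\ge2^{2\lambda}\,2^{\sqrt{n/2}}>|\bar S|\,n .$$

For groups of Lie type in characteristic other than $p$, the bounds of Landazuri and Seitz~\cite{LS74} give $n\ge\varepsilon q^r$, for an absolute constant $\varepsilon>0$, while $\lambda=O(r^2\log q)$. Hence $n\ge8\lambda^2$ for all but finitely many nonalternating groups $\bar S$. If $|\bar S|$ is bounded and $n<8\lambda^2$, then~\eqref{eq:line} holds for all large $p$. It remains to treat $\bar S=\Alt(m)$ with $m$ large, in any characteristic.

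Choose $\ell\in\{3,5\}$ with $\ell\ne p$, and take $\lfloor m/\ell\rfloor$ disjoint $\ell$-cycles. Their lifts of order $\ell$ generate an abelian $p'$-subgroup $T$ of $S$ that is faithful on $M$. So $T$ has a regular vector $u$. Let $Y$ be the stabiliser of $\langle u\rangle$ in $\bar S$. We must show that $\rho_k(\bar S,Y)\ge4$.

If $|\bar S:Y|\ge\binom m{\lfloor m/3\rfloor}$, this follows from (F1). Indeed, the binomial coefficient exceeds $2^{0.9m}$ for large $m$, whereas $5^{1/3}<2^{0.8}$. If the index is smaller, then by~\cite[Theorem~5.2A]{DM96} the group $Y$ lies between the pointwise and setwise stabilisers in $\Alt(m)$ of a set $\Delta$ with $|\Delta|<m/3$.

The derived subgroup of the preimage in $S$ of the pointwise stabiliser fixes $u$. It contains every element of odd order in that preimage. Each of the chosen cycles must therefore move a point of $\Delta$, so $|\Delta|\ge\lfloor m/5\rfloor$. By~\eqref{eq:mono},
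$$\rho_k(\bar S,Y)\ge\rho_k(\bar S,\Delta)\ge\frac{2^{\lfloor m/5\rfloor}}{2\,k(\Sym(m))^2}.$$
This tends to infinity, since $k(\Sym(m))=2^{O(\sqrt m)}$.
\end{proof}

\section{Proof of the main theorems}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:module}]
Choose $c$ large enough for Corollary~\ref{cor:nocomp} and Lemmas~\ref{lem:defining} and~\ref{lem:cross}. Let $S_1,\dots,S_t$ be the components of $H$, and set $C=\C_H(\E(H))$ and $N=\E(H)C$. By~\eqref{eq:mono},~\eqref{eq:mult} and Lemma~\ref{lem:out}, it suffices to find $v\in V$ with
\begin{equation}\label{eq:goal}
\rho_\beta(N,v)\ge\prod_{i=1}^t2|\Out(\bar S_i)|.
\end{equation}

We first construct $v$. Write $V=\bigoplus_jV_j$ as a sum of irreducible $N$-modules. Over its endomorphism field, $V_j$ is an absolutely irreducible module for $S_1\times\dots\times S_t\times C$. It therefore factorises over that field as
$$V_j=M_{1j}\otimes\dots\otimes M_{tj}\otimes W_j,$$
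where $M_{ij}$ and $W_j$ are absolutely irreducible modules for $S_i$ and $C$ respectively.

The group $C$ has no components, and it has the same kernel on $W_j$ as on $V_j$. So Corollary~\ref{cor:nocomp} applies to $\bigoplus_jW_j$, and gives a vector $y=\sum_jy_j$ that is $\beta$-abundant for $C$. Replacing a zero coordinate by a nonzero one cannot enlarge the stabiliser. By~\eqref{eq:mono}, we may assume that every $y_j$ is nonzero.

Let $D$ be the set of indices $i$ such that, for some prime $p$, the group $\bar S_i$ is of Lie type in characteristic $p$ and $S_i$ centralises $O_{p'}(V)$. We choose nonzero vectors $u_{ij}\in M_{ij}$ as follows.

If $i\in D$, then $S_i$ is faithful and completely reducible on $O_p(V)$, so $p\nmid|\Z(S_i)|$. Also $|S_i|\ge c$, either by hypothesis or because $p\ge c$. Take $U_i$ and $\psi_i$ as in Lemma~\ref{lem:defining}, and choose every $u_{ij}$ to be fixed by $U_i$.

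If $i\notin D$, then Lemma~\ref{lem:cross} applies to $M_{ij}$ for some $j$. For one such $j$, let $u_{ij}$ span the line given by that lemma, and let $Y_i\le\bar S_i$ be its stabiliser. Choose the other $u_{ij}$ arbitrarily. Now set
$$v=\sum_ju_{1j}\otimes\dots\otimes u_{tj}\otimes y_j .$$
Then $C_v=C_y$. Moreover, if $s_1\cdots s_tx$ fixes $v$, where $s_i\in S_i$ and $x\in C$, then $s_i$ stabilises every line $\langle u_{ij}\rangle$.

We next construct a character. Let $N_1=C\prod_{i\in D}S_i$ and $X=(N_1)_v$, so that $N_1/C\cong\prod_{i\in D}\bar S_i$. Put $U=\prod_{i\in D}U_i$. Then $K=U\times C_y$ is a subgroup of $X$, and $K=X\cap UC$. Choose $\eta\in\Irr(C_y)$ of degree $b(C_y)$, and let
$$\xi=\Bigl(\prod_{i\in D}\psi_i\Bigr)\times\eta\in\Irr(K).$$

We claim that $\xi^X$ is irreducible. Let $g\in X\setminus K$. For some $i\in D$, the element $g$ acts on $S_i$ as conjugation by an element $s_i\notin U_i\Z(S_i)$. Choose $j$ with $M_{ij}$ nontrivial. Since $s_i$ stabilises $\langle u_{ij}\rangle$, it lies in a proper parabolic subgroup containing $U_i$, by Lemma~\ref{lem:defining}(1). By Lemma~\ref{lem:defining}(2), the restrictions of $\xi$ and $\xi^g$ to $U_i\cap U_i^g$ are multiples of distinct linear characters. Their restrictions to $K\cap K^g$ thus have no common constituent, and the claim follows from Mackey's criterion.

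Consequently
$$|N_1:X|\,b(X)\ge|N_1:K|\,b(C_y)=|C:C_y|\,b(C_y)\prod_{i\in D}\frac{|\bar S_i|}{|U_i|}.$$
Squaring, dividing by $|N_1|$ and using Lemma~\ref{lem:defining}(3), we obtain
$$\rho_\beta(N_1,v)\ge\rho_\beta(C,y)\prod_{i\in D}\frac{|\bar S_i|}{|U_i|^2}\ge\prod_{i\in D}2|\Out(\bar S_i)|.$$

Finally, $N/N_1\cong\prod_{i\notin D}\bar S_i$, and the image of $N_v$ lies in $\prod_{i\notin D}Y_i$. Hence
$$\rho_\gamma(N/N_1,\,N_vN_1/N_1)\ge\prod_{i\notin D}\rho_k(\bar S_i,Y_i)\ge\prod_{i\notin D}2|\Out(\bar S_i)|.$$
The last two displays and~\eqref{eq:mult} give~\eqref{eq:goal}.
\end{proof}

By Lemma~\ref{lem:reduction}, this also completes the proof of Theorem~\ref{thm:main}.

\begin{thebibliography}{99}
\bibitem{Car85} R. W. Carter, \emph{Finite groups of Lie type: conjugacy classes and complex characters}, Wiley, 1985.
\bibitem{ATLAS} J. H. Conway, R. T. Curtis, S. P. Norton, R. A. Parker and R. A. Wilson, \emph{Atlas of finite groups}, Oxford University Press, 1985.
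\bibitem{CHMN15} J. P. Cossey, Z. Halasi, A. Mar\'oti and H. N. Nguyen, \emph{On a conjecture of Gluck}, Math. Z. \textbf{279} (2015), 1067--1080.
\bibitem{Cur70} C. W. Curtis, \emph{Modular representations of finite groups with split $(B,N)$-pairs}, in Seminar on algebraic groups and related finite groups, Lecture Notes in Math. 131, Springer, 1970.
\bibitem{DHM19} A. Devillers, S. Harper and L. Morgan, \emph{The distinguishing number of quasiprimitive and semiprimitive groups}, Arch. Math. \textbf{113} (2019), 127--139; arXiv:1808.08705.
\bibitem{DM96} J. D. Dixon and B. Mortimer, \emph{Permutation groups}, Springer, 1996.
\bibitem{Dol00} S. Dolfi, \emph{Orbits of permutation groups on the power set}, Arch. Math. \textbf{75} (2000), 321--327.
\bibitem{Gal70} P. X. Gallagher, \emph{The number of conjugacy classes in a finite group}, Math. Z. \textbf{118} (1970), 175--179.
\bibitem{GM15} M. Garonzi and A. Mar\'oti, \emph{On the number of conjugacy classes of a permutation group}, J. Combin. Theory Ser. A \textbf{133} (2015), 251--260.
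\bibitem{Glu85} D. Gluck, \emph{The largest irreducible character degree of a finite group}, Canad. J. Math. \textbf{37} (1985), 442--451.
\bibitem{GuM13} R. M. Guralnick and A. Mar\'oti, \emph{On the non-coprime $k(GV)$-problem}, J. Algebra \textbf{385} (2013), 80--101.
\bibitem{GR06} R. M. Guralnick and G. R. Robinson, \emph{On the commuting probability in finite groups}, J. Algebra \textbf{300} (2006), 509--528.
\bibitem{GT05} R. M. Guralnick and P. H. Tiep, \emph{The non-coprime $k(GV)$ problem}, J. Algebra \textbf{293} (2005), 185--242.
\bibitem{HLS92} J. I. Hall, M. W. Liebeck and G. M. Seitz, \emph{Generators for finite simple groups, with applications to linear groups}, Quart. J. Math. Oxford (2) \textbf{43} (1992), 441--458.
\bibitem{Hup67} B. Huppert, \emph{Endliche Gruppen I}, Springer, 1967.
\bibitem{Isa76} I. M. Isaacs, \emph{Character theory of finite groups}, Academic Press, 1976.
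\bibitem{LS74} V. Landazuri and G. M. Seitz, \emph{On the minimal degrees of projective representations of the finite Chevalley groups}, J. Algebra \textbf{32} (1974), 418--443.
\bibitem{Ser97} \'A. Seress, \emph{Primitive groups with no regular orbits on the set of subsets}, Bull. London Math. Soc. \textbf{29} (1997), 697--704.
\bibitem{Zha26} B. Zhang, \emph{A proof of Gluck's conjecture}, arXiv:2608.11525 (2026).
\end{thebibliography}
\end{document}
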